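\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Global solvability in Gelfand--Shilov classes]
{A short proof of the solvability criterion for time-periodic
evolution equations in Gelfand--Shilov classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global solvability, periodic evolution equations,
Gelfand--Shilov spaces, eigenfunction expansions}

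\begin{document}

\begin{abstract}
De \'Avila Silva and Cappiello determined when the operator
$D_t+c(t)P(x,D_x)$, with $P$ self-adjoint and globally elliptic, is globally
solvable in Gelfand--Shilov classes on $\T\times\R^n$. We give a short
elementary proof of their theorem in its full generality. One induction reduces
all Gevrey estimates to bounds in the supremum norm. Both implications then
follow from the integrating factor identity for the Fourier coefficients, and a
single family of right-hand sides detects every obstruction.
\end{abstract}

\maketitle

\section{Introduction}

The existence of periodic solutions of a first order evolution equation is
typically governed by small divisors and by the level sets of a primitive of the
coefficient. See \cite{CH,Hou,Tre} for abstract equations and complexes, and
\cite{BDG17,BDG18,Gon,KKM} for operators on tori and spheres. De \'Avila Silva
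and Cappiello \cite{AC25} obtained a criterion of this kind on $\T\times\R^n$,
where $\T=\R/2\pi\Z$. The purpose of this paper is to simplify its proof.

The criterion concerns the operator
\begin{equation}\label{L}
L=D_t+c(t)P,\qquad D_t=-i\partial_t,
\end{equation}
where $c=a+ib$ lies in the Gevrey class $\mathcal G^\sigma(\T)$ for some
$\sigma>1$, and
\[
P=\sum_{|\alpha|+|\beta|\le m}c_{\alpha,\beta}\,x^\beta\partial_x^\alpha,
\qquad c_{\alpha,\beta}\in\R,\quad m\ge2,
\]
is self-adjoint and globally elliptic. The latter means that
$\sum_{|\alpha|+|\beta|=m}c_{\alpha,\beta}x^\beta(i\xi)^\alpha\ne0$ for
$(x,\xi)\ne(0,0)$. Then $L^2(\R^n)$ has an orthonormal basis of Schwartz
functions $\varphi_j$, $j\in\N=\{1,2,\dots\}$, with
$P\varphi_j=\lambda_j\varphi_j$, $\lambda_j\in\R$, and
\begin{equation}\label{weyl}
|\lambda_j|\sim\rho\,j^{m/2n}\quad\text{as }j\to\infty
\end{equation}
for some $\rho>0$, see \cite{Shu}. We write
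$u_j(t)=\int_{\R^n}u(t,x)\overline{\varphi_j(x)}\,dx$ for the Fourier
coefficients of a function $u$ on $\T\times\R^n$.

Fix $\mu\ge1/2$. For $s>1$, the time-periodic Gelfand--Shilov space
$\cS_{s,\mu}$ of \cite{AC22} consists of the $u\in C^\infty(\T\times\R^n)$ such
that, for some $C>0$ and all $\alpha,\beta,k$,
\[
\sup_{\T\times\R^n}|x^\alpha\partial_x^\beta\partial_t^ku|
\le C^{|\alpha+\beta|+k+1}\,k!^{s}(\alpha!\,\beta!)^\mu .
\]
Put $\mathscr F_\mu=\bigcup_{s>1}\cS_{s,\mu}$. Let $c_0=a_0+ib_0$ be the mean
value of $c$, and set
\begin{gather*}
\cZ=\{j\in\N:\lambda_jc_0\in\Z\},\qquad \cZ^C=\N\setminus\cZ,\\
B(t)=\int_0^tb,\qquad E_j(t)=\exp\Big(i\lambda_j\int_0^tc\Big),\qquad t\in\R.
\end{gather*}

\begin{definition}\label{def}
A function $f\in\mathscr F_\mu$ is \emph{admissible} if
$\int_0^{2\pi}E_jf_j\,dt=0$ for every $j\in\cZ$. We call $L$
\emph{$\cS_\mu$-globally solvable} if $L(\mathscr F_\mu)$ contains all
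admissible functions.
\end{definition}

This is the notion of solvability of \cite[Section 3]{AC25}; only admissible
functions can lie in $L(\mathscr F_\mu)$. If $\cZ$ is infinite, then $b_0=0$. In
that case $B$ is periodic, and we can form the sets
\[
\Omega_r=\{t\in\T:B(t)>r\},\qquad r\in\R .
\]
The empty set is regarded as connected.

\begin{theorem}[de \'Avila Silva and Cappiello \cite{AC25}]\label{main}
Let $L$ be as in \eqref{L}.
\begin{enumerate}
\item[(a)] Suppose that $b$ does not change sign. Then $L$ is
$\cS_\mu$-globally solvable if and only if for each $\epsilon>0$ there is
$C_\epsilon>0$ with
\begin{equation}\tag{$\mathscr A$}\label{A}
|\tau-c_0\lambda_j|\ge C_\epsilon\exp\big(-\epsilon j^{\frac1{2n\mu}}\big)
\end{equation}
whenever $(\tau,j)\in\Z\times\N$ and $\tau\ne c_0\lambda_j$.
\item[(b)] Suppose that $b$ changes sign. Then $L$ is $\cS_\mu$-globally
solvable if and only if $\cZ^C$ is finite and every $\Omega_r$ is connected.
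\end{enumerate}
\end{theorem}

The proof in \cite{AC25} treats constant coefficients separately, conjugates $L$
to a normal form, draws on the hypoellipticity results of \cite{AC22}, and
repeatedly estimates derivatives by the Fa\`a di Bruno formula. Necessity is
split into four statements. Two of them use Laplace-type lower bounds for
integrals, and another uses an a priori inequality of H\"ormander type, obtained
by functional analysis. We know of no other proof. The later papers
\cite{ACK,ACKT} concern systems and complexes whose coefficients are constant or
can be made constant by conjugation.

Our proof needs none of these steps. Besides \eqref{weyl}, it quotes only the
description of $\cS_{s,\mu}$ by Fourier coefficients, which does not involve
$L$. There are two simplifications. First, we estimate derivatives from the
differential equation instead of from formulas for its solutions. This is done
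once, and serves for solutions and counterexamples alike. Second, we test
solvability only on right-hand sides for which $E_jf_j$ is a constant multiple
of a fixed function. The equation then gives an exact relation between two
values of $u_j$, and no integral has to be estimated.

Several ingredients come from earlier work. The paths of integration in the
sufficiency proof are those of \cite{AC22,AC25}. Right-hand sides of the form
``cutoff times exponential'' are customary in this subject. In particular, a
cutoff of mean zero supported where $B$ is low is used in \cite{AC25}, following
\cite{BDG18,CH}, to violate H\"ormander's inequality; see also \cite{Gon}. What
we add is that the two-point relation makes that inequality and the Laplace
bounds unnecessary, and also yields the Diophantine condition.

In Section \ref{prelim} we pass to ordinary differential equations and prove the
derivative estimate. In Section \ref{solv} we reduce solvability to uniform
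bounds and rephrase the conditions of the theorem. Section \ref{proof} proves
sufficiency and then necessity.

\section{Notation and preliminary results}\label{prelim}

Functions on $\T$ are identified with $2\pi$-periodic functions on $\R$. We put
\[
w_j=j^{\frac1{2n\mu}},\qquad s_0=\max\{\sigma,m\mu\}.
\]
Since $1\le m\mu\le s_0$, it follows from \eqref{weyl} that, for some $C>0$,
\begin{equation}\label{size}
C^{-1}w_j\le|\lambda_j|\le Cw_j^{s_0}\qquad\text{whenever }\lambda_j\ne0 .
\end{equation}

\subsection{Eigenfunction expansions}

Let $(y_j)$ be a sequence in $C^\infty(\R)$ and let $K\subset\R$. We call
$(y_j)$ \emph{$s$-small on $K$} if there are $C,\epsilon>0$ such that
\[
\sup_K|y_j^{(k)}|\le C^{k+1}k!^s\,e^{-\epsilon w_j}
\qquad\text{for all }j\in\N,\ k\ge0 .
\]
If this is required only for $k=0$, we call $(y_j)$ \emph{small on $K$}. When
$K$ is not mentioned, $K=\R$. The following result is the time-periodic version
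of a theorem of Gramchev, Pilipovi\'c and Rodino \cite{GPR}.

\begin{theorem}[{\cite[Theorem 2.4]{AC22}}]\label{exp}
For $s>1$, the map $u\mapsto(u_j)$ is a bijection from $\cS_{s,\mu}$ onto the
set of $s$-small sequences in $C^\infty(\T)$.
\end{theorem}

\subsection{Discretization of the equation and Gevrey estimates}

Let $L_j=D_t+\lambda_jc(t)$. Since $P$ is symmetric, $(Lu)_j=L_ju_j$ for
$u\in\mathscr F_\mu$. Thus $Lu=f$ is equivalent to $L_ju_j=f_j$ for all $j$. The
latter equation can be written as $(E_ju_j)'=iE_jf_j$, that is,
\begin{equation}\label{id}
E_j(q)u_j(q)-E_j(p)u_j(p)=i\int_p^qE_jf_j\,dt\qquad\text{for all }p,q\in\R .
\end{equation}
We also record that
\begin{equation}\label{E}
|E_j|=e^{-\lambda_jB},\qquad E_j(t+2\pi)=z_jE_j(t),
\quad\text{where }z_j=e^{2\pi i\lambda_jc_0}.
\end{equation}

The next lemma is the usual induction for the regularity of solutions of an
ordinary differential equation, with the dependence on $\lambda_j$ made
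explicit.

\begin{lemma}\label{reg}
Let $s\ge s_0$ and $K\subset\R$. If $(y_j)$ is small on $K$ and $(L_jy_j)$ is
$s$-small on $K$, then $(y_j)$ is $s$-small on $K$.
\end{lemma}

\begin{proof}
Put $g_j=L_jy_j$. Choose $h\ge1$ and $\epsilon>0$ so that, with
$M_j=he^{-\epsilon w_j}$, we have on $K$
\[
|y_j|\le M_j,\qquad |g_j^{(l)}|\le M_jh^l\,l!^s,\qquad
|c^{(l)}|\le h^{l+1}l!^s\qquad(j\in\N,\ l\ge0).
\]
Fix $j$ and $k\ge1$, and let $R=2h(k^s+|\lambda_j|)$. We claim that
$|y_j^{(l)}|\le M_jR^l$ on $K$ for $0\le l\le k$. This holds for $l=0$. Suppose
that it holds up to some order $l<k$, and differentiate
$y_j'=ig_j-i\lambda_jcy_j$ a total of $l$ times. Since
$\binom l\nu h^\nu\nu!^s\le(hk^s)^\nu\le(R/2)^\nu$ for $0\le\nu\le l$, we obtain
\begin{align*}
|y_j^{(l+1)}|
&\le M_jh^l\,l!^s
 +|\lambda_j|\sum_{\nu=0}^l\binom l\nu h^{\nu+1}\nu!^s\,M_jR^{l-\nu}\\
&\le M_jR^l\,(1+2h|\lambda_j|)\le M_jR^{l+1},
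\end{align*}
which proves the claim. Now let $X=k+\epsilon w_j/(2s)$. By \eqref{size},
$R\le HX^s$ with $H$ independent of $j$ and $k$. As $X^k\le k!\,e^X$, we
conclude that
\[
\sup_K|y_j^{(k)}|\le M_jH^kk!^se^{sX}
=h\,(He^s)^k\,k!^s\,e^{-\epsilon w_j/2}.\qedhere
\]
\end{proof}

\section{Global solvability}\label{solv}

\subsection{Reduction to uniform bounds}

\begin{proposition}\label{red}
Let $s\ge s_0$ and let $f\in\cS_{s,\mu}$ be admissible. Then each equation
$L_ju_j=f_j$ has a periodic solution, and for $j\in\cZ$ all its solutions are
periodic. If periodic solutions can be chosen so that $(u_j)$ is small, then
$f\in L(\cS_{s,\mu})$.
\end{proposition}

\begin{proof}
A solution on $\R$ is determined by the arbitrary value $u_j(0)$, and it is
periodic exactly when $u_j(2\pi)=u_j(0)$. By \eqref{id}, this means
\[
(z_j-1)u_j(0)=i\int_0^{2\pi}E_jf_j\,dt .
\]
For $j\notin\cZ$ we have $z_j\ne1$ and can solve for $u_j(0)$. For $j\in\cZ$
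both sides vanish. The last assertion follows from Lemma \ref{reg} and Theorem
\ref{exp}.
\end{proof}

\subsection{The arithmetic and topological conditions}

Let $d_j=\dist(\lambda_jc_0,\Z)$. Condition \eqref{A} holds if and only if the
set
\[
J_\epsilon=\{j\in\cZ^C:d_j<e^{-\epsilon w_j}\}
\]
is finite for every $\epsilon>0$. Indeed, \eqref{A} with $\epsilon/2$ bounds the
elements of $J_\epsilon$. Conversely, finitely many indices can be absorbed in
$C_\epsilon$, and for $j\in\cZ$ the nonzero values of $|\tau-c_0\lambda_j|$ are
at least $1$. If $b_0=0$, then $|z_j-1|=2\sin(\pi d_j)$ with $0\le d_j\le1/2$,
so that
\begin{equation}\label{sine}
4d_j\le|z_j-1|=|z_j^{-1}-1|\le2\pi d_j .
\end{equation}

The next observation, cf.\ \cite{KKM}, takes care of the sign of the
eigenvalues.

\begin{lemma}\label{arcs}
Let $F:\T\to\R$. If $\{F>r\}$ is connected for every $r\in\R$, then so are
$\{F\le r\}$, $\{F<r\}$ and $\{F\ge r\}$.
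\end{lemma}

\begin{proof}
The connected subsets of $\T$ are the arcs, including $\emptyset$, points and
$\T$, and the complement of an arc is an arc. Hence the sets $\{F\le r\}$ are
connected. So is the increasing union $\{F<r\}=\bigcup_k\{F\le r-1/k\}$, and so
is its complement.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Sufficient conditions}

The spaces $\cS_{s,\mu}$ increase with $s$, so the following proposition gives
sufficiency in both parts of Theorem \ref{main}.

\begin{proposition}\label{suff}
Assume one of the following:
\begin{enumerate}
\item[(a)] $b$ does not change sign and \eqref{A} holds;
\item[(b)] $\cZ^C$ is finite and every $\Omega_r$ is connected.
\end{enumerate}
Then, for $s\ge s_0$, every admissible $f\in\cS_{s,\mu}$ belongs to
$L(\cS_{s,\mu})$.
\end{proposition}

\begin{proof}
By Proposition \ref{red}, it suffices to choose periodic solutions $u_j$ that
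form a small sequence. Finitely many indices do not affect smallness, so each of
the sets $\cZ^C$ and $\cZ$ needs attention only if it is infinite. By \eqref{id}
and \eqref{E},
\begin{equation}\label{basic}
\Big|u_j(t)-\frac{E_j(p)}{E_j(t)}\,u_j(p)\Big|\le2\pi\|f_j\|_\infty
\end{equation}
provided that $|t-p|\le2\pi$ and $\lambda_jB\ge\lambda_jB(t)$ between $t$ and
$p$.

\smallskip
\emph{Indices in $\cZ^C$.} If this set is infinite, we are in case (a), and
$\lambda_jB$ is monotone. Take $p=t+2\pi$ if it is nondecreasing, and
$p=t-2\pi$ otherwise. With the corresponding sign, \eqref{basic} gives
\[
|1-z_j^{\pm1}|\,\|u_j\|_\infty\le2\pi\|f_j\|_\infty,
\qquad |z_j^{\pm1}|=e^{-2\pi|\lambda_jb_0|}.
\]
For each $\epsilon>0$ we have $|1-z_j^{\pm1}|\ge e^{-\epsilon w_j}$ for all
large $j\in\cZ^C$. If $b_0\ne0$, this is because $z_j^{\pm1}\to0$. If $b_0=0$,
it follows from \eqref{sine} and the finiteness of $J_\epsilon$. Taking
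$\epsilon$ below the decay rate of $(f_j)$, we get the required bound.

\smallskip
\emph{Indices in $\cZ$.} If this set is infinite, then $b_0=0$. In case (a) this
forces $B\equiv0$, so in both cases every $\Omega_r$ is connected. Let
$p_j\in\T$ be a maximum point of $\lambda_jB$, and let $u_j$ be the solution
vanishing at $p_j$. Given $t$, the set $\{\lambda_jB\ge\lambda_jB(t)\}\subset\T$
contains $t$ and $p_j$. By Lemma \ref{arcs}, it contains an arc joining them.
Lifting this arc to $\R$ and using \eqref{basic}, we get
$|u_j(t)|\le2\pi\|f_j\|_\infty$.
\end{proof}

\subsection{Necessary conditions}

Let $\mathcal G^\sigma_c(U)$ denote the Gevrey functions of order $\sigma$ on
$\R$ with compact support in the open set $U$. Since $\sigma>1$, this space
contains a function of integral $1$ whenever $U\ne\emptyset$. All the
obstructions come from the following test.

\begin{lemma}\label{test}
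Let $p<q\le p+2\pi$, and let $\phi\in\mathcal G_c^\sigma((p,p+2\pi))$ satisfy
$\int_p^q\phi=1$. Let $\kappa_j\in\C$ be such that $(\kappa_j/E_j)$ is small on
$\supp\phi$ and $\kappa_j\int_\R\phi=0$ for all $j\in\cZ$. If $L$ is
$\cS_\mu$-globally solvable, then there are periodic functions $u_j$ with
$\|u_j\|_\infty\to0$ and
\begin{equation}\label{two}
E_j(q)u_j(q)-E_j(p)u_j(p)=i\kappa_j,\qquad j\in\N .
\end{equation}
\end{lemma}

\begin{proof}
Define $f_j=\kappa_j\phi/E_j$ on $[p,p+2\pi]$, and extend it periodically. Since
$L_j(\kappa_j/E_j)=0$, Lemma \ref{reg} shows that $(\kappa_j/E_j)$ is
$s_0$-small on $\supp\phi$. By the Leibniz rule $(f_j)$ is $s_0$-small, so it
defines $f\in\cS_{s_0,\mu}$. For $j\in\cZ$ the function $E_jf_j$ is periodic,
and its integral over a period is $\kappa_j\int_\R\phi=0$. Hence $f$ is
admissible, and $f=Lu$ for some $u\in\mathscr F_\mu$. The sequence $(u_j)$ is
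small by Theorem \ref{exp}, and \eqref{id} becomes \eqref{two}.
\end{proof}

\begin{proposition}\label{neca}
If $b$ does not change sign and $L$ is $\cS_\mu$-globally solvable, then
\eqref{A} holds.
\end{proposition}

\begin{proof}
Suppose that some $J_\epsilon$ is infinite. Since $d_j\ge|\lambda_jb_0|$, we
must have $b_0=0$. Thus $b\equiv0$ and $|E_j|\equiv1$. Put $\kappa_j=z_j-1$ for
$j\in J_\epsilon$, and $\kappa_j=0$ otherwise. Then
$|\kappa_j|\le2\pi e^{-\epsilon w_j}$ by \eqref{sine}. So Lemma \ref{test}
applies with $p=0$, $q=2\pi$ and any $\phi\in\mathcal G^\sigma_c((0,2\pi))$ of
integral $1$. For $j\in J_\epsilon$ it gives $(z_j-1)u_j(0)=i(z_j-1)$, whence
$u_j(0)=i$. This contradicts $\|u_j\|_\infty\to0$.
\end{proof}

\begin{proposition}\label{necb}
If $b$ changes sign and $L$ is $\cS_\mu$-globally solvable, then $\cZ^C$ is
finite and every $\Omega_r$ is connected.
\end{proposition}

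\begin{proof}
Otherwise we are in one of two cases:
\begin{enumerate}
\item[(i)] $\cZ^C$ is infinite;
\item[(ii)] $\cZ^C$ is finite and some $\Omega_r$ is disconnected.
\end{enumerate}
Let $I=\cZ^C$ in case (i) and $I=\cZ$ in case (ii). Replacing $(c,P)$ by
$(-c,-P)$ reverses the signs of $\lambda_j$ and $B$, and leaves $L$, $E_j$ and
$\cZ$ unchanged. By Lemma \ref{arcs} it also preserves (ii). We may therefore
assume that $J=\{j\in I:\lambda_j>0\}$ is infinite.

Choose $p<q<p+2\pi$ with $b(p)<0<b(q)$ in case (i), and with $p$ and $q$ in
different components of $\Omega_r$ in case (ii). Put
\[
\theta=\min\{B(p),B(q)\},\qquad U=\{t\in\R:B(t)<\theta\}.
\]
In case (i), the minimum of $B$ on $[p,q]$ is attained at neither endpoint, so
$U$ meets $(p,q)$. Take $\phi\in\mathcal G_c^\sigma(U\cap(p,q))$ of integral
$1$. In case (ii), each of $(p,q)$ and $(q,p+2\pi)$ contains a point where
$B\le r<\theta$. Take $\phi=\phi_1-\phi_2$, where
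$\phi_1\in\mathcal G_c^\sigma(U\cap(p,q))$ and
$\phi_2\in\mathcal G_c^\sigma(U\cap(q,p+2\pi))$ both have integral $1$.

Put $\kappa_j=e^{-\lambda_j\theta}$ for $j\in J$, and $\kappa_j=0$ otherwise. In
both cases $\int_p^q\phi=1$, and $\kappa_j\int_\R\phi=0$ for $j\in\cZ$. By
compactness there is $\delta>0$ such that
\[
|\kappa_j/E_j|=e^{\lambda_j(B-\theta)}\le e^{-\delta\lambda_j}
\qquad\text{on }\supp\phi,\quad j\in J .
\]
By \eqref{size}, $(\kappa_j/E_j)$ is small on $\supp\phi$, so Lemma \ref{test}
applies. For $j\in J$ both $|E_j(p)|$ and $|E_j(q)|$ are at most $\kappa_j$.
Dividing \eqref{two} by $\kappa_j$, we obtain
\[
1\le|u_j(p)|+|u_j(q)|,\qquad j\in J,
\]
which contradicts $\|u_j\|_\infty\to0$.
\end{proof}

Propositions \ref{suff}, \ref{neca} and \ref{necb} together prove Theorem
\ref{main}.

\begin{remark}
Proposition \ref{suff} preserves the index $s$, and the right-hand sides in
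Lemma \ref{test} belong to $\cS_{s_0,\mu}$. Hence Theorem \ref{main} remains
true if $\mathscr F_\mu$ is replaced in Definition \ref{def} by any single space
$\cS_{s,\mu}$ with $s\ge\max\{\sigma,m\mu\}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC22} F. de \'Avila Silva and M. Cappiello,
\emph{Time-periodic Gelfand--Shilov spaces and global hypoellipticity on
$\T\times\R^n$}, J. Funct. Anal. \textbf{282} (2022), 109418; arXiv:2108.04368.

\bibitem{AC25} F. de \'Avila Silva and M. Cappiello,
\emph{Globally solvable time-periodic evolution equations in Gelfand--Shilov
classes}, Math. Ann. \textbf{391} (2025), 399--430; arXiv:2402.10006.
Our description of the proof refers to the arXiv version.

\bibitem{ACK} F. de \'Avila Silva, M. Cappiello and A. Kirilov,
\emph{Systems of differential operators in time-periodic Gelfand--Shilov
spaces}, arXiv:2403.05096.

\bibitem{ACKT} F. de \'Avila Silva, M. Cappiello, A. Kirilov and P. M. Tokoro,
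\emph{Differential complexes in time-periodic Gelfand--Shilov spaces},
arXiv:2602.09646.

\bibitem{BDG17} A. P. Bergamasco, P. L. Dattori da Silva and R. B. Gonzalez,
\emph{Existence and regularity of periodic solutions to certain first-order
partial differential equations}, J. Fourier Anal. Appl. \textbf{23} (2017),
65--90.

\bibitem{BDG18} A. P. Bergamasco, P. L. Dattori da Silva and R. B. Gonzalez,
\emph{Global solvability and global hypoellipticity in Gevrey classes for vector
fields on the torus}, J. Differential Equations \textbf{264} (2018), 3500--3526.

\bibitem{CH} F. Cardoso and J. Hounie,
\emph{Global solvability of an abstract complex},
Proc. Amer. Math. Soc. \textbf{65} (1977), 117--124.

\bibitem{Gon} R. B. Gonzalez,
\emph{Existence and regularity of ultradifferentiable periodic solutions to
certain vector fields}, arXiv:2312.03822.

\bibitem{GPR} T. Gramchev, S. Pilipovi\'c and L. Rodino,
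\emph{Eigenfunction expansions in $\R^n$},
Proc. Amer. Math. Soc. \textbf{139} (2011), 4361--4368.

\bibitem{Hou} J. Hounie,
\emph{Globally hypoelliptic and globally solvable first order evolution
equations}, Trans. Amer. Math. Soc. \textbf{252} (1979), 233--248.

\bibitem{KKM} A. P. Kowacs, A. Kirilov and W. A. A. de Moraes,
\emph{Global solvability and hypoellipticity for evolution operators on tori and
spheres}, arXiv:2306.15583.

\bibitem{Shu} M. A. Shubin,
\emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed.,
Springer, Berlin, 2001.

\bibitem{Tre} F. Treves,
\emph{Study of a model in the theory of complexes of pseudodifferential
operators}, Ann. of Math. (2) \textbf{104} (1976), 269--324.

\end{thebibliography}

\end{document}
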